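\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}_0}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Semi-classical limit of the Klein-Gordon equation to relativistic Euler equations via a single multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salvi's theorem on the semi-classical limit of the defocusing massive Klein-Gordon equation to a relativistic Euler flow with velocity $\U$. Written with the derivative $\eps\p-i\U$, the equation has one singular transport term. Using that term as a multiplier gives the modulated energy estimate directly, with no stress-energy tensor, no conservation of energy and no Madelung identity. Two clauses of the original statement are false in general: the $L^1$ convergence of the charge density and, for $\gamma>3$, the $H^4$ regularity of the limit density. We give counterexamples and prove corrected forms of both. The other conclusions are proved in full, with an explicit rate.
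\end{abstract}

\tableofcontents

\section{Introduction}

On $\R^{1+3}$ with the metric $g=\mathrm{Diag}(-1,1,1,1)$, consider the Klein-Gordon (KG) equation
\begin{equation}\label{KG}
\eps^2\Box\Phi^\eps=\Phi^\eps+2V'(|\Phi^\eps|^2)\Phi^\eps,\qquad V(x)=\frac{x^\gamma}{\gamma},\quad\gamma\ge2,
\end{equation}
for a complex function $\Phi^\eps$ and $0<\eps<1$. Its density is $\rho^\eps=|\Phi^\eps|^2$ and its momentum is $\J^\eps_\alpha=\Im(\overline{\Phi^\eps}\,\eps\p_\alpha\Phi^\eps)$. Salvi \cite{S1} showed that, for monokinetic data, they converge as $\eps\to0$ to $\rho$ and $\rho\U$, where $(\U,\rho)$ solves the relativistic Euler system with potential (REP)
\begin{equation}\label{REP}
\U^\alpha\p_\alpha\U_\beta+\p_\beta V'(\rho)=0,\qquad
\p_\alpha(\rho\U^\alpha)=0,\qquad
\U^\alpha\U_\alpha+2V'(\rho)=-1.
\end{equation}
The distance between the two solutions is measured by the modulated energy
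\begin{equation}\label{H0}
H_0^\eps=\int_{\R^3}\Big(\frac12\sum_{\alpha=0}^3|(\eps\p_\alpha-i\U_\alpha)\Phi^\eps|^2+\Theta\Big)dx,
\qquad\Theta=V(\rho^\eps)-V(\rho)-V'(\rho)(\rho^\eps-\rho).
\end{equation}

Modulated energies were introduced by Brenier \cite{Br}. They were applied to Schr\"odinger equations in \cite{Zh,LZ,AC1}, and to a joint semi-classical and non-relativistic limit of KG in \cite{LW}. For the relativistic limit, \cite{S1} subtracts the stress-energy tensors of the two systems, splits the difference into a quadratic and a linear part, contracts with $\U$ and differentiates in time. Some terms that are only linear in the error survive. They are rewritten through the Madelung equation for $\sqrt{\rho^\eps}$ and an integration by parts in time. Related corrected energies were later used for Klein-Gordon-Maxwell \cite{S2} and Maxwell-Schr\"odinger \cite{BP}. We know of no other proof for \eqref{KG}.

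Here this computation is replaced by one pointwise identity, Proposition \ref{identity}, in which linear terms never appear. Several ingredients come from earlier work. Measuring the energy in the frame of $\U$ is Salvi's idea, and the integral of our density $P^0$ equals the combination $H^\eps-G^\eps$ reached at the end of his computation. For the Schr\"odinger equation, Alazard and Carles \cite{AC2} filter out the phase and combine an estimate for the gradient of the amplitude with a transport equation for $\sqrt\Theta$. Our argument is a relativistic counterpart of theirs that needs no phase. Multipliers made of a vector field and a zeroth order term are classical \cite{Mo}. What we add is the choice of multiplier for \eqref{KG} and the direct derivation it allows.

\subsection{WKB approximation}
The following remark is only a motivation. If $\U_\alpha=\p_\alpha\omega$ and $\Phi^\eps=e^{i\omega/\eps}A$, then
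\[
\Big(\U^\alpha(\eps\p_\alpha-i\U_\alpha)+\frac\eps2\p_\alpha\U^\alpha\Big)\Phi^\eps
=\eps e^{i\omega/\eps}\Big(\p^\alpha\omega\,\p_\alpha A+\frac12A\Box\omega\Big).
\]
On the right is the transport operator of geometric optics. The left side makes sense for any $\U$, and it will be our multiplier.

\subsection{Main results}
Let $\e$ be the vector $(1,0,0,0)$, and let $X^s_T=\bigcap_{j=0}^sC^{s-j}([0,T],H^j(\R^3))$.

\begin{defi}\label{wellprep}
Initial data $(\mathscr U^0,\mathscr U,\varrho)$ for \eqref{REP} are well-prepared if
\[
\varrho\ge0,\qquad\mathscr U^0=\sqrt{1+|\mathscr U|^2+2V'(\varrho)},\qquad
\mathscr U,\ \sqrt\varrho,\ \sqrt\varrho^{\,\gamma-1}\in H^4.
\]
\end{defi}

The condition on $\sqrt\varrho^{\,\gamma-1}$ follows from the one on $\sqrt\varrho$ when $\gamma$ is an integer or $\gamma\ge5$, so this is the definition of \cite{S1}. That paper places $\mathscr U^0$ and $\U^0$ themselves in $H^4$. As both are at least $1$, this must be read as a statement about $\mathscr U^0-1$ and $\U^0-1$.

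\begin{thm}\label{main}
Let $(\varphi^\eps,\dot\varphi^\eps)_{0<\eps<1}$ be initial data for \eqref{KG} and $(\mathscr U^0,\mathscr U,\varrho)$ initial data for \eqref{REP}. Suppose that
\begin{enumerate}
\item $(\varphi^\eps,\dot\varphi^\eps)\in H^2\times H^1$ and $\|\varphi^\eps\|_{L^2}=O(1)$;
\item $(\mathscr U^0,\mathscr U,\varrho)$ is well-prepared;
\item $H_0^\eps(0)=O(\eps^2)$.
\end{enumerate}
Then the following holds with $\delta=1/(2\gamma-2)$.
\begin{enumerate}[label=\roman*)]
\item For some $t_\eps>0$ and $T>0$, these data launch a solution $\Phi^\eps\in X^2_{t_\eps}$ of \eqref{KG} and a solution $(\U,\rho)$ of \eqref{REP} with $\U-\e,\ \sqrt\rho^{\,\gamma-1}\in X^4_T$ and $\sqrt\rho\in X^3_T$. If $\gamma\le3$, then $\rho\in X^4_T$ and one can take $t_\eps=T$.
\item Uniformly for $0\le t\le\min(t_\eps,T)$, we have $H_0^\eps=O(\eps^2)$ and
\begin{align}
\|\J^\eps-\rho\U\|_{L^{\frac{2\gamma}{\gamma+1}}}+\|\rho^\eps-\rho\|_{L^\gamma}+\|V(\rho^\eps)-V(\rho)\|_{L^1}&=O(\eps^\delta),\label{conv1}\\
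\|\J^\eps-\rho\U-(|\varphi^\eps|^2-\varrho)\e\|_{L^1}&=O(\eps^\delta).\label{conv2}
\end{align}
\item If $\gamma\le3$, the left sides of \eqref{conv1} and \eqref{conv2} tend to $0$ uniformly on $[0,T]$. In particular the space components of $\J^\eps-\rho\U$ tend to $0$ in $L^\infty([0,T],L^1)$. The time component does so if and only if $|\varphi^\eps|^2\to\varrho$ in $L^1$.
\end{enumerate}
\end{thm}

As in \cite{S1}, a change of unknowns turns the limit into the usual barotropic fluid.

\begin{thm}\label{second}
Set $\Gamma=(1+2V'(\rho))^{-1/2}$, $\mathbf u=\Gamma\U$, $\mu=\rho+(\gamma+1)V(\rho)$ and $p=(\gamma-1)V(\rho)$. Then
\[
\p_\alpha\big((\mu+p)\mathbf u^\alpha\mathbf u^\beta+pg^{\alpha\beta}\big)=0,\qquad\mathbf u^\alpha\mathbf u_\alpha=-1,\qquad p=p(\mu).
\]
The limits $\rho\U$, $\rho$ and $V(\rho)$ in Theorem \ref{main} equal $\Gamma(\mu+p)\mathbf u$, $\Gamma^2(\mu+p)$ and $p/(\gamma-1)$.
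\end{thm}

\subsection{Comments}
Our hypotheses follow from those of \cite[Theorem 1.1]{S1}, where the whole energy is assumed bounded. The conclusions differ in two places, and in both the original assertion is false.

\emph{The $L^1$ estimate.} In \cite{S1}, \eqref{conv2} is stated without the term $(|\varphi^\eps|^2-\varrho)\e$. The argument there uses $\|\U\|_{L^{\gamma/(\gamma-1)}}$, which is infinite. For a counterexample, take $\varrho=0$, $\mathscr U=0$, $0\ne\chi\in C^\infty_c$ and
\[
\varphi^\eps(x)=\eps^{3/2}\chi(\eps x),\qquad\dot\varphi^\eps=-i\varphi^\eps/\eps.
\]
The energy is bounded and $H_0^\eps(0)=O(\eps^4+\eps^{3\gamma-3})=O(\eps^2)$, yet $\|(\J^\eps)^0(0)\|_{L^1}=\|\chi\|_{L^2}^2$. By \eqref{conv2}, this is the only way the original estimate can fail: it holds at all times as soon as it holds at $t=0$.

\emph{The regularity of $\rho$.} In \cite{S1}, $\rho\in X^4_T$ is stated for every $\gamma$, while the argument there treats only $\U$ and $\sqrt\rho^{\,\gamma-1}$. We prove the statement for $\gamma\le3$ and disprove it for each $\gamma>3$. Convergence does not depend on it.

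\subsection{Idea of the proof}
Let $\D=\eps\p-i\U$ and let $M$ be the multiplier. Equation \eqref{KG} becomes
\[
\D^\alpha\D_\alpha\Phi^\eps+2iM=2\big(V'(\rho^\eps)-V'(\rho)\big)\Phi^\eps.
\]
Multiplying by $\overline M$ and taking real parts removes $2iM$. Each remaining term is $\eps$ times the sum of a divergence and a quadratic error: the first by the Euler equation, the second by the continuity equation. Gronwall's lemma gives the \textbf{propagation property}, that $H_0^\eps$ stays of size $\eps^2$. The \textbf{coercivity property}, that this implies convergence, follows from H\"older's inequality and one mollification.

\subsection{Outline of the paper}
Sections \ref{secKG} and \ref{secREP} state the existence results. Section \ref{secmod} proves the multiplier identity, and Sections \ref{secproof} and \ref{secsecond} deduce the theorems. Appendix \ref{appA} constructs the fluid solution. Appendix \ref{appB} contains the counterexample for $\gamma>3$ and is not used in the proof.

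\section{Notations}
Greek indices run from $0$ to $3$ and are raised with $g$. Latin indices run from $1$ to $3$. The space part of a four-vector $\U$ is $U$, and $|\cdot|$ is always a Euclidean norm. We write $\Phi$ for $\Phi^\eps$, and
\[
\la y,z\ra=\Re(\overline yz),\qquad b=\tfrac12\p_\alpha\U^\alpha.
\]
Constants may depend on $\gamma$, $T$, $(\U,\rho)$ and the bounds in the hypotheses, but not on $\eps$ or $t$.

\section{Klein-Gordon equation}\label{secKG}
As in \cite{S1}, we quote the classical Cauchy theory at fixed $\eps$.

\begin{prop}\label{existKG}
For data in $H^2\times H^1$, equation \eqref{KG} has a solution in $X^2_{t_\eps}$ for some $t_\eps>0$. If $2\le\gamma\le3$, then $t_\eps$ can be taken arbitrarily large.
\end{prop}

The local statement is the usual contraction argument, since the nonlinearity is locally Lipschitz from $H^2$ to $H^1$. For the global one, see \cite{BW,GV} when $\gamma<3$ and \cite{Gr,SS,Kap} when $\gamma=3$. We also note that
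\begin{equation}\label{charge}
\p^\alpha\J^\eps_\alpha=\eps\,\Im(\overline\Phi\,\Box\Phi)=0.
\end{equation}

\section{Relativistic Euler with potential}\label{secREP}

\begin{prop}\label{existREP}
For well-prepared data, \eqref{REP} has a solution on some interval $[0,T]$ with $\rho\ge0$, $\U^0\ge1$, $\U-\e,\ \sqrt\rho^{\,\gamma-1}\in X^4_T$ and $\sqrt\rho\in X^3_T$. If $\gamma\le3$, then $\rho\in X^4_T$.
\end{prop}

The proof is in Appendix \ref{appA}. By Sobolev embedding, $\U$ is bounded in $C^2$ and $\rho$ in $C^1$ on $[0,T]\times\R^3$. The normalization gives $\U^\beta\p_\alpha\U_\beta=-\p_\alpha V'(\rho)$, so the Euler equation takes its well-known vorticity form (see \cite{Go})
\begin{equation}\label{vort}
\U^\beta(\p_\alpha\U_\beta-\p_\beta\U_\alpha)=0.
\end{equation}

\section{The multiplier and the modulated energy}\label{secmod}
Let $\Phi$ and $(\U,\rho)$ be the solutions above, on $0\le t\le\min(t_\eps,T)$.

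\begin{defi}
We set
\[
\D_\alpha=\eps\p_\alpha-i\U_\alpha,\qquad\cL=\U^\alpha\D_\alpha+\eps b,\qquad\xi_\alpha=\D_\alpha\Phi,\qquad M=\cL\Phi,
\]
and we define the modulated current
\[
P^\alpha=\U^\alpha\Big(\frac12\la\xi_\beta,\xi^\beta\ra+\Theta\Big)-\la M,\xi^\alpha\ra.
\]
\end{defi}

Since $\U$ is real, these operators obey the product rules
\begin{equation}\label{rules}
\la\D_\alpha y,z\ra+\la y,\D_\alpha z\ra=\eps\p_\alpha\la y,z\ra,\qquad
2\la\cL z,z\ra=\eps\p_\alpha(\U^\alpha|z|^2).
\end{equation}

\begin{prop}\label{identity}
With $r_\alpha=(\p_\alpha\U^\beta)\xi_\beta+\eps(\p_\alpha b)\Phi$, we have
\begin{equation}\label{div}
\p_\alpha P^\alpha=-\la r_\alpha,\xi^\alpha\ra-2(\gamma-1)b\,\Theta.
\end{equation}
\end{prop}

\begin{proof}
The function $\Phi$ is bounded, and $\xi$, $M$ and their first derivatives are continuous in time with values in $L^2$. This justifies the computations below, and shows that $P$ and its first derivatives are continuous in time with values in $L^1$. Each equation of \eqref{REP} provides one formula.

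\emph{Normalization.} We have $\eps^2\Box\Phi=(\D^\alpha+i\U^\alpha)(\xi_\alpha+i\U_\alpha\Phi)=\D^\alpha\xi_\alpha+2iM-\U^\alpha\U_\alpha\Phi$. Hence \eqref{KG} reads
\begin{equation}\label{a}
\D^\alpha\xi_\alpha+2iM=2\big(V'(\rho^\eps)-V'(\rho)\big)\Phi.
\end{equation}

\emph{Euler equation.} Since $[\D_\alpha,\D_\beta]=-i\eps(\p_\alpha\U_\beta-\p_\beta\U_\alpha)$, \eqref{vort} gives $\U^\beta\D_\alpha\D_\beta=\U^\beta\D_\beta\D_\alpha$. Hence
\begin{equation}\label{b}
\D_\alpha M=\cL\xi_\alpha+\eps r_\alpha.
\end{equation}

\emph{Continuity equation.} The chain rule and $\U^\alpha\p_\alpha\rho=-2b\rho$ give
\begin{align}
\big(V'(\rho^\eps)-V'(\rho)\big)\p_\alpha(\U^\alpha\rho^\eps)
&=\U^\alpha\p_\alpha\Theta+2b\big[\rho^\eps\big(V'(\rho^\eps)-V'(\rho)\big)-\rho V''(\rho)(\rho^\eps-\rho)\big]\notag\\
&=\p_\alpha(\U^\alpha\Theta)+2(\gamma-1)b\,\Theta,\label{c}
\end{align}
because $xV'(x)=\gamma V(x)$ and $xV''(x)=(\gamma-1)V'(x)$ make the bracket equal to $\gamma\Theta$.

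Now apply $\eps^{-1}\la M,\cdot\ra$ to \eqref{a}. The term $\la M,iM\ra$ is zero. By \eqref{rules} and \eqref{b}, the left side is
\[
\p_\alpha\la M,\xi^\alpha\ra-\eps^{-1}\la\D_\alpha M,\xi^\alpha\ra
=\p_\alpha\Big(\la M,\xi^\alpha\ra-\frac12\U^\alpha\la\xi_\beta,\xi^\beta\ra\Big)-\la r_\alpha,\xi^\alpha\ra.
\]
By \eqref{rules}, the right side is the quantity \eqref{c}. This is \eqref{div}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Coercivity property}
We have $\Theta=\int_\rho^{\rho^\eps}(s^{\gamma-1}-\rho^{\gamma-1})\,ds$ and $|s^{\gamma-1}-\rho^{\gamma-1}|\ge|s-\rho|^{\gamma-1}$. Therefore
\begin{equation}\label{theta}
\Theta\ge|\rho^\eps-\rho|^\gamma/\gamma\ge0.
\end{equation}

\begin{prop}\label{coerc}
If $H_0^\eps=O(\eps^2)$ and $\|\Phi\|_{L^2}=O(1)$ uniformly on $[0,\min(t_\eps,T)]$, then \eqref{conv1} and \eqref{conv2} hold uniformly on that interval.
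\end{prop}

\begin{proof}
Let $d=\rho^\eps-\rho$. We have $\|\xi\|_{L^2}=O(\eps)$, $\|d\|_{L^1}=O(1)$ and, by \eqref{theta}, $\|d\|_{L^\gamma}=O(\eps^{2/\gamma})$. Thus $\|\Phi\|_{L^{2\gamma}}=O(1)$, and interpolation gives
\[
\|d\|_{L^{\frac{2\gamma}{\gamma+1}}}=O(\eps^{1/\gamma}),\qquad\|d\|_{L^2}=O(\eps^{2\delta}).
\]
As $\delta\le1/\gamma$, \eqref{conv1} follows from H\"older's inequality and the identities
\[
\J^\eps-\rho\U=d\,\U+\Im(\overline\Phi\xi),\qquad V(\rho^\eps)-V(\rho)=\Theta+V'(\rho)d.
\]

Since $\U-\e\in L^2$, the first identity also gives
\[
\J^\eps-\rho\U=d\,\e+\mathbf R,\qquad\|\mathbf R\|_{L^1}=O(\eps^{2\delta}).
\]
For \eqref{conv2} it remains to compare $d(t)$ with $d(0)$. By \eqref{charge} and the continuity equation, $\p_t(d+\mathbf R^0)=-\nabla\cdot R$. Moreover $\|\nabla d\|_{L^1}=O(1)$, because $\eps\p_j\rho^\eps=2\la\Phi,\xi_j\ra$ and $\sqrt\rho\in H^1$. If $\eta_h$ is a standard mollifier at scale $h\le1$, we obtain
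\[
\|d(t)-d(0)\|_{L^1}\le Ch+\|\eta_h*(d(t)-d(0))\|_{L^1}\le Ch+C\eps^{2\delta}/h.
\]
Take $h=\eps^\delta$.
\end{proof}

The last step is a quantitative substitute for the compactness argument of \cite{S2}, which also rests on a gradient bound for the density.

\subsection{Propagation property}

\begin{prop}\label{propag}
For $0\le t\le\min(t_\eps,T)$,
\[
H_0^\eps(t)+\eps^2\|\Phi(t)\|_{L^2}^2\le C\big(H_0^\eps(0)+\eps^2\|\varphi^\eps\|_{L^2}^2\big).
\]
\end{prop}

\begin{proof}
Let $q=\frac12|\xi|^2+\Theta+\eps^2|\Phi|^2$. Since $\xi^0=-\xi_0$,
\[
P^0=\U^0\Big(\frac12|\xi|^2+\Theta\Big)+\U^j\la\xi_j,\xi_0\ra+\eps b\la\Phi,\xi_0\ra.
\]
The middle term has modulus at most $\frac12|U||\xi|^2$. The normalization gives $\U^0-|U|\ge1/(2\U^0)$, which is bounded below. By Young's inequality, there is then a constant $\Lambda$ such that
\[
C^{-1}q\le P^0+\Lambda\eps^2|\Phi|^2\le Cq.
\]
The right side of \eqref{div} is at most $Cq$, and so is $\p_t(\eps^2|\Phi|^2)=2\eps\la\Phi,\xi_0\ra$. Hence $E=\int(P^0+\Lambda\eps^2|\Phi|^2)\,dx$ satisfies $E'\le CE$, and Gronwall's lemma concludes.
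\end{proof}

\subsection{Putting everything together}
Point i) is Propositions \ref{existKG} and \ref{existREP}. By assumptions 1 and 3, Proposition \ref{propag} gives $H_0^\eps=O(\eps^2)$ and $\|\Phi\|_{L^2}=O(1)$. Proposition \ref{coerc} then gives ii). Point iii) is ii) with $t_\eps=T$.\qed

\section{Proof of Theorem \ref{second}}\label{secsecond}
We have $\mu+p=\rho+2\gamma V(\rho)=\Gamma^{-2}\rho$, which identifies the limits and gives $(\mu+p)\mathbf u^\alpha\mathbf u^\beta=\rho\U^\alpha\U^\beta$. Since $\p_\beta p=\rho\,\p_\beta V'(\rho)$, the conservation law follows from the first two equations of \eqref{REP}. The third gives $\mathbf u^\alpha\mathbf u_\alpha=-1$. Finally, $\mu$ is strictly increasing in $\rho$, so $p$ is a function of $\mu$.\qed

\appendix
\section{Local existence for the REP system}\label{appA}
We use two standard results. In both, time regularity is obtained by differentiating the equation.
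\begin{enumerate}[label=(S\arabic*)]
\item \cite{Ka}, \cite[Chapter 2]{Ma}. Let $A^\alpha(w)$ be symmetric matrices, smooth in $w\in\R^4$, with $A^0$ positive definite, and let $s\ge3$ be an integer. For $w(0)\in H^s$, the system $A^\alpha(w)\p_\alpha w=0$ has a solution in $X^s_T$ for some $T>0$. It is unique among solutions bounded in $C^1$. If $\|w(0)\|_{H^3}$ is small enough, one can take $T=1$, and $\|w(t)\|_{H^s}\le C_s\|w(0)\|_{H^s}$.
\item \cite[Chapter 3]{BCD}. Let $v\in X^4_T$, $s\in\{3,4\}$, $F\in X^s_T$ and $z(0)\in H^s$. Then the solution of $\p_tz+v\cdot\nabla z=F$ lies in $X^s_T$.
\end{enumerate}
The unknown $f$ below comes from \cite{MUK}, and the density is recovered from it by transport as in \cite{AC1}. The symmetric system is that of \cite{S1}, derived here without matrices.

\begin{proof}[Proof of Proposition \ref{existREP}]
Let $m=\gamma-1$.

\emph{The velocity.} With $f$ standing for $\sqrt\rho^{\,m}$, we look for $w=(U,f)$ such that, with $\U^0=\sqrt{1+|U|^2+2f^2}$,
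\[
E_\beta:=\U^\alpha\p_\alpha\U_\beta+2f\p_\beta f=0,\qquad
S:=\tfrac4m\U^\alpha\p_\alpha f+2f\p_\alpha\U^\alpha=0.
\]
To $y=(Z,\zeta)\in\R^3\times\R$ attach the vector $(\Z,\zeta)$ tangent to the normalization, that is, with $\U_\beta\Z^\beta+2f\zeta=0$. The vector attached to $\p_\alpha w$ is $(\p_\alpha\U,\p_\alpha f)$. Hence $\Z^\beta E_\beta+\zeta S=y\cdot A^\alpha(w)\p_\alpha w$, where $A^\alpha$ is the symmetric matrix of the quadratic form
\begin{equation}\label{form}
y\cdot A^\alpha y=\U^\alpha\big(\Z^\beta\Z_\beta+\tfrac4m\zeta^2\big)+4f\zeta\Z^\alpha.
\end{equation}
Substituting $\U^0\Z^0=U\cdot Z+2f\zeta$, we find
\[
y\cdot A^0y=\U^0\big(|Z|^2+\tfrac4m\zeta^2\big)+\frac{4f^2\zeta^2-(U\cdot Z)^2}{\U^0}>0\qquad\text{for }y\ne0.
\]
So (S1) gives $w\in X^4_T$ with $A^\alpha\p_\alpha w=0$ and $w(0)=(\mathscr U,\sqrt\varrho^{\,m})$. Then $(E_\beta,S)$ annihilates all tangent vectors, so it equals $\lambda(\U_\beta,2f)$ for some scalar function $\lambda$. But $\U^\beta E_\beta=\frac12\U^\alpha\p_\alpha(\U^\beta\U_\beta+2f^2)=0$ and $\U^\beta\U_\beta\ne0$. Thus $\lambda=0$.

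\emph{The density.} Solve $\U^\alpha\p_\alpha\tilde a=0$ and $\U^\alpha\p_\alpha\sigma=b$, with data $\sqrt\varrho$ and $0$. Then $\tilde a\ge0$, and (S2) gives $\tilde a,\ \tilde a^m\in X^4_T$ and $\sigma\in X^3_T$. Put $a=\tilde ae^{-\sigma}\in X^3_T$ and $\rho=a^2$, so that $\U^\alpha\p_\alpha\rho=-2b\rho$. The equation $S=0$ reads $\U^\alpha\p_\alpha f=-mbf$. Integrating along flow lines gives $f=\tilde a^me^{-m\sigma}=a^m$. Hence $f^2=V'(\rho)$, and $(\U,\rho)$ solves \eqref{REP}.

\emph{The case $\gamma\le3$.} Here $1\le m\le2$. Let $\p^3$ be any space-time derivative of order three, and let $z=\p^3\sigma$. Apply the Leibniz rule to $f=\tilde a^me^{-m\sigma}$ and $\rho=\tilde a^2e^{-2\sigma}$. Since $X^2_T\cdot X^1_T\subset X^1_T$,
\[
\p^3f+mfz\in X^1_T,\qquad\p^3\rho+2\rho z\in X^1_T.
\]
The first relation gives $fz\in X^1_T$. Differentiating $(a+\tau)^{2-m}fz$ and letting $\tau\downarrow0$, we get by dominated convergence
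\[
\p_\alpha(\rho z)=a^{2-m}\p_\alpha(fz)+(2-m)\,az\,\p_\alpha a\in C([0,T],L^2).
\]
So $\rho z\in X^1_T$, and the second relation gives $\rho\in X^4_T$.
\end{proof}

\section{Loss of one derivative for \texorpdfstring{$\gamma>3$}{gamma>3}}\label{appB}

\begin{prop}
For each $\gamma>3$ there are data of bounded energy that satisfy the hypotheses of Theorem \ref{main}, and for which \eqref{REP} has no solution with $\U-\e,\ \rho\in X^4_T$, for any $T>0$.
\end{prop}

\begin{proof}
Now $m=\gamma-1>2$. Fix $\theta\in(\frac1m,\frac12)$ and $\nu=\frac12-\theta$. Let $\chi$ equal $e^{-1/(1-|x|^2)}$ on the unit ball and $0$ elsewhere. For $k=1,2,4,8,\dots$, let $\chi_k$ be its translate to the unit ball $B_k$ centred at $(0,3k,0)$. The fluid data
\[
\sqrt\varrho=\sum_kk^{-\theta}\chi_k,\qquad\mathscr U=\nabla\omega,\qquad\omega=-\sum_kk^{-5-\nu}\chi_k\cos(kx_1)
\]
are well-prepared. The data $\varphi^\eps=\sqrt\varrho\,e^{i\omega/\eps}$, $\dot\varphi^\eps=-i\mathscr U^0\varphi^\eps/\eps$ have bounded energy and $H_0^\eps(0)=\frac12\eps^2\|\nabla\sqrt\varrho\|_{L^2}^2$.

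Suppose that such a solution exists, with $T\le1$. As $m>2$, the function $w=(U,\rho^{m/2})$ is bounded in $C^1$, and it solves $A^\alpha(w)\p_\alpha w=0$. By \eqref{form}, $A^j(0)=0$. Hence $|\p_tw|\le C|w|$, and $w$ remains zero outside the balls. Its restriction to $B_k$, extended by zero, is therefore a solution, with data of size $O(k^{-m\theta}+k^{s-4-\nu})$ in $H^s$.

Below, norms are taken on $B_k$ and estimates are uniform in $t$ as $k\to\infty$. By (S1) and the Moser product estimate,
\[
\|w\|_{H^3}=o(k^{-1}),\qquad\|w\|_{H^5}=O(k^{1-\nu}),\qquad
\|\p_tw\|_{H^4}\le C\|w\|_{H^3}\|w\|_{H^5}=o(k^{-\nu}).
\]
So $\p_1^4U^1=k^{-\nu}(\chi_k\sin(kx_1)+o(1))$ in $L^2$. Since $w\to0$ in $C^1$, the flow lines give $\rho=k^{-2\theta}(\chi_k^2+o(1))$ in $L^\infty$. Since $\rho$ is bounded in $H^4$, we have $\|\p_1^4(\rho U^1)-\rho\,\p_1^4U^1\|_{L^2}\le C\|U\|_{H^3}=o(k^{-1})$. As $2\theta+\nu<1$, it follows that
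\[
I_k(t):=\int_{B_k}\p_1^4(\rho U^1)\sin(kx_1)\,dx=k^{-2\theta-\nu}\Big(\frac12\int\chi^3dx+o(1)\Big).
\]
Now test the continuity equation against $k^4\cos(kx_1)$ on $B_k$ and integrate by parts:
\[
\Big[\int_{B_k}\p_1^4(\rho\U^0)\cos(kx_1)\,dx\Big]_{t=0}^{t=T}=-k\int_0^TI_k(t)\,dt.
\]
The left side is bounded, while the right side has size $k^{1-2\theta-\nu}\to\infty$. This is a contradiction.
\end{proof}

\end{document}
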